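\documentclass[12pt]{article}
\title{Plane Pfaffian curves are o-minimal\\ but not always model complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
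\newcommand{\an}{\mathrm{an}}
\newcommand{\Ran}{\Rr_{\an}}
\newcommand{\Rae}{\Rr_{\an,\exp}}
\newcommand{\RaH}{\Rr_{\an,H}}
\newcommand{\RG}{\Rr_{\cG}}
\newcommand{\dcl}{\operatorname{dcl}}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}
\maketitle

\begin{abstract}
  We answer a question of Rolin, Sanz, and Sch\"afke, and confirm their conjecture that a plane Pfaffian curve need not generate a model complete structure over the restricted analytic functions.  If $H$ solves a saddle-node equation and has a convergent asymptotic expansion, then $\RaH$ is model complete exactly when $H$ is analytic at the origin or the equation is analytically linearizable.  We also exhibit a Pfaffian function $F : \Rr^2 \to \Rr$ such that $(\Rae,F)$ is not model complete.  The proofs adapt Johnson's twisted derivation.
\end{abstract}

\section{Introduction} \label{intro}
An expansion of the real field is \emph{model complete} if each of its definable sets is existentially definable.  Geometrically, this says that projections of sets given by equations and inequalities are closed under complements.  Two basic examples are $\Ran$, the real field with restricted analytic functions \cite{gab68,vdd86}, and its expansion $\Rae$ by the exponential function \cite{vddm,dmm}.

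A \emph{Pfaffian chain} is a list of analytic functions $f_1,\ldots,f_r$ such that each partial derivative of $f_i$ is a polynomial in the variables and $f_1,\ldots,f_i$.  A function is \emph{Pfaffian} if it belongs to such a chain.  Wilkie proved model completeness for chains restricted to a compact box, and for the unrestricted exponential \cite{wilkie96}.  Unrestricted chains generate o-minimal structures, and so do solutions of first-order equations with coefficients in any o-minimal expansion of the real field \cite{wilkie99,speissegger}.  The proofs of these last two results do not give model completeness.

Rolin, Sanz, and Sch\"afke studied the first unrestricted case, that of a \emph{plane Pfaffian curve} \cite[\S2.3]{rss}.  This is the graph of a non-oscillating solution $H : (0,\epsilon] \to \Rr$, tending to $0$ at $0$, of an equation $a(x,y)\,dx + b(x,y)\,dy = 0$ with $a,b$ analytic at the origin.  The expansion $\RaH$ of $\Ran$ by $H$ is always o-minimal.  By reduction of singularities, one may assume that $H$ is analytic at $0$, or is a power function, or solves a \emph{saddle-node equation}
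\begin{equation} \label{sn}
  x^{p+1} y' = y + A(x,y), \qquad p \ge 1,
\end{equation}
where $A$ is analytic at the origin and $A(0,0) = \partial_y A(0,0) = 0$.  Model completeness of $\RaH$ is known in the following cases:
\begin{itemize}
\item $H$ is analytic at $0$, by Gabrielov \cite{gab68,gab96}.
\item $H(x) = x^\lambda$, by Miller \cite{miller}.
\item $H$ solves (\ref{sn}) and its asymptotic expansion at $0$ diverges, by \cite{rss}.
\end{itemize}
The one remaining case is the first open question of \cite[\S2.4]{rss}:
\begin{quotation}
  ``Given a solution $H : (0,\epsilon) \to \Rr$ of a scalar equation as [(\ref{sn})] with a convergent asymptotic expansion at $x=0$, is the structure $\Rr_{an,H}$ model complete?  We conjecture that this is not always the case.''
\end{quotation}
We prove the conjecture, and determine exactly when model completeness holds.  Call (\ref{sn}) \emph{linearizable} if some analytic substitution $z = z(x,y)$, with $z(0,0) = 0 \ne \partial_y z(0,0)$, turns it into an equation $x^{p+1}z' = \alpha(x) z$ with $\alpha$ analytic at $0$.
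\begin{theorem}[{see Theorem~\ref{main}}] \label{main-0}
  Let $H : (0,\epsilon] \to \Rr$ be a solution of \textup{(\ref{sn})} which tends to $0$ at $0$ and has a convergent asymptotic expansion there.  Then $\RaH$ is model complete if and only if $H$ is analytic at $0$ or \textup{(\ref{sn})} is linearizable.
\end{theorem}
For instance, model completeness fails for every small positive solution of $x^2y' = y + xy^2$.

Whenever it fails in Theorem~\ref{main-0}, the exponential function is definable but not existentially definable.  This suggests putting $\exp$ into the language from the start:
\begin{question} \label{q-exp}
  Is every expansion of $\Rae$ by a Pfaffian chain on $\Rr^n$ model complete?
\end{question}
The answer is again negative.
\begin{theorem}[{see Theorem~\ref{main2}}] \label{main2-0}
  Let $E(u) = \int_0^u e^{-s^2}\,ds$ and
  \[ F(u,v) = E(u) + E(v) - E(u+v). \]
  Then $e^{-u^2}, e^{-v^2}, e^{-(u+v)^2}, F$ is a Pfaffian chain on $\Rr^2$, and $(\Rae,F)$ is not model complete.
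\end{theorem}
The closest earlier result that I know is due to van Hille, Jones, Kirby, and Speissegger, who have announced a Pfaffian chain for which the corresponding expansion of the real ordered field is not model complete \cite{hjks}.  I have seen only the announcement, and not their example.  The announced statement implies neither theorem above, since a larger language has more existential formulas.  Theorem~\ref{main2-0} strengthens it: our chain remains a counterexample after naming $\exp$, all real numbers, and all restricted analytic functions.

On the positive side, Lion and Speissegger proved that the Pfaffian closure of a structure with analytic cell decomposition is model complete in the much richer language of nested Rolle leaves \cite{ls}.  Van den Dries conjectured that one gets a model complete structure by adding \emph{all} Pfaffian functions to the real field at once (see the introduction of \cite{ls}).  We do not settle that conjecture; see Section~\ref{further}.

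\subsection*{Outline of the construction}
The method comes from a paper of Johnson on a different subject \cite{johnson}.  In order to build a weakly o-minimal field with a nowhere differentiable definable function, he constructs a derivation $\delta$ which obeys the chain rule for a generic power function $x^\alpha$ and yet has $\delta\alpha = 1$.  Since $\alpha$ is a limit of difference quotients of $x^\alpha$, this \emph{twisted derivation} respects a function while disregarding one of its limits.  The two requirements are consistent because of a Schanuel property \cite{bkw}.

Johnson's object of interest is the kernel of $\delta$.  We use the derivation itself, as an obstruction.  A derivation which respects a Pfaffian function respects every function existentially definable from it (Proposition~\ref{existential}).  So a twisted derivation shows that some limit is not existentially definable.
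\begin{example} \label{ex-riccati}
  The equation $x^2y' = y + xy^2$ has a solution $H$ with
  \[ \frac{1}{H(x)} = e^{1/x} + \phi(x), \qquad \phi(x) = -\int_0^\infty \frac{x e^{-s}}{1+xs}\,ds \sim -x + x^2 - 2x^3 + 6x^4 - \cdots. \]
  One recovers $e^z$ as the limit of $H(x+x^2z)/H(x)$.  In an elementary extension, we look for a derivation which violates the chain rule for $e^{1/x}$ and for $\phi(x)$ by opposite amounts, and so respects $H$.
\end{example}
\begin{example}
  In Theorem~\ref{main2-0}, $E(u)$ is the limit of $F(u,v)$ as $v \to +\infty$.  We look for a derivation such that
  \[ \delta E(u) = E'(u)\,\delta u + \lambda(u) \]
  for a non-zero additive map $\lambda$.  The errors cancel in $E(u)+E(v)-E(u+v)$, so $\delta$ respects $F$.
\end{example}
Our derivations must also respect every restricted analytic function.  The twisting can therefore only take place at infinitesimal or infinite points, and algebraic independence is too weak to guarantee consistency.  What we need is independence over $\Ran$ for the values of a divergent series (Proposition~\ref{independent}).  This is related to the strong analytic transcendence theorem of \cite{rss}, which treats polynomial arguments by way of the Stokes phenomenon.  We need arbitrary arguments, and use the Lie derivative method of Ax \cite{ax} instead.  For a general saddle-node, we expand a first integral in powers of $y$ and isolate the first divergent coefficient by a specialization argument.

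Proving non-definability from Ax's theorem is an idea of Bianconi \cite{bianconi}, and Jones, Kirby, and Servi use derivations for a similar purpose \cite{jks}.  Those results are local, and concern functions which our base structure $\Ran$ already defines.

\subsection*{Outline of the paper}
Section~\ref{known} lists the results we quote.  Section~\ref{forms} relates derivations to existential formulas, and Section~\ref{schanuel} proves the independence statements.  The two twisted derivations are built in Section~\ref{twisted}, after which the main theorems take only a few lines (Section~\ref{counter}).  Section~\ref{further} raises some questions.  The linearizable case of Theorem~\ref{main-0} needs no derivations and is treated in Appendix~\ref{app}.

\subsection*{Notation and conventions}
Every structure on $\Rr$ expands the ordered field and has a constant for each real number.  ``Definable'' refers to real parameters unless we say otherwise, so $\dcl(\varnothing) = \Rr$.  ``Subanalytic'' means $\Ran$-definable.  The structure $(\cA,g)$ has a predicate for each $\cA$-definable set and a function symbol for $g$, extended by $0$ outside its domain.  When $\cA$ is $\Ran$ or $\Rae$, these predicates do not affect existential definability, by Fact~\ref{f-an}.

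In an elementary extension $K$, the words \emph{finite}, \emph{infinite}, and \emph{infinitesimal} are relative to $\Rr$.  If $k \preceq K$ and $\bar u \in k$, then $u \approx_k \bar u$ means that $|u - \bar u|$ is below every positive element of $k$.  We use cell decomposition and definable choice \cite{vddbook} freely, together with the following consequence.  If a $\dcl$-independent tuple $b$ from $K$ has a definable property, then there is an open definable set $B$, with $b \in B(K)$, all of whose points have that property.

\section{Review of known results} \label{known}
\begin{fact}[\cite{gab68,vdd86,vddm,dmm,miller}] \label{f-an}
  The structures $\Ran$ and $\Rae$ are o-minimal and model complete.  Every subanalytic germ at $0^+$ is the sum of a convergent Puiseux series.  In a subanalytic family of non-zero germs, only finitely many leading exponents occur.
\end{fact}
Van den Dries and Speissegger \cite{vdds} constructed an expansion $\RG$ of $\Ran$ which defines the sums of series that are multisummable in the positive real direction.  We need two of its properties.
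\begin{fact} \label{f-G}
  The structure $\RG$ is o-minimal, and the following hold.
  \begin{enumerate}
  \item Each non-zero $\RG$-definable germ $g(s)$ at $0^+$ is asymptotic to $cs^q$ for some $c \ne 0$ and $q \in \Qq$.  Consequently $sg'(s)/g(s) \to q$.
  \item Let $p \ge 1$, and let $\alpha,\beta$ be real analytic at $0$ with $\alpha(0) > 0$.  The equation
    \begin{equation} \label{linear}
      x^{p+1}\phi' + \alpha(x)\phi = \beta(x)
    \end{equation}
    has a unique solution $\hat\phi \in \Rr[[x]]$ and a unique bounded solution germ $\phi$ at $0^+$.  The germ $\phi$ is $\RG$-definable and has asymptotic expansion $\hat\phi$.
  \end{enumerate}
\end{fact}
In (2), the series $\hat\phi$ is $p$-summable in every direction in which $x^p$ is not negative (see \cite[\S2.2]{rss}), and $\phi$ is its sum in the positive direction.  There is no other bounded solution, because the non-zero solutions of the homogeneous equation are unbounded.

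Let $\cP$ be the Pfaffian closure of $\RG$.
\begin{fact}[\cite{speissegger}] \label{f-P}
  The structure $\cP$ is o-minimal.  If $R$ is a $\cP$-definable $C^1$ function on a product $I \times I'$ of open intervals, then every solution $g : I \to I'$ of $g' = R(x,g)$ is $\cP$-definable.
\end{fact}
In particular $\cP$ defines $\exp$ and $E$, as well as the solutions $H$ in Theorem~\ref{main-0}.
\begin{fact}[{\cite[Theorem~2.12]{vddl}}] \label{f-tame}
  Let $k_0 \preceq K$ be elementary extensions of $\RG$.  There is $k$ with $k_0 \preceq k \preceq K$, contained in the convex hull of $k_0$, such that each $u$ in this convex hull satisfies $u \approx_k \bar u$ for some $\bar u \in k$.
\end{fact}
Finally, let $\cB$ be an o-minimal structure on $\Rr$, let $\cA$ be a reduct, and let $K \succeq \cB$.  A map $\delta : K \to K$ is \emph{compatible} with a $\cB$-definable $C^1$ function $g$ on an open set $U$ if
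\[ \delta g(u) = \nabla g(u) \cdot \delta u \quad \text{for all } u \in U(K). \]
It is an \emph{$\cA$-derivation} if it is compatible with all such functions that are $\cA$-definable.  These are the $T$-derivations of Fornasiero and Kaplan, for $T$ the theory of $\cA$.
\begin{fact}[{\cite[Lemmas~2.13 and 2.9]{fk}}] \label{f-fk}
  \leavevmode
  \begin{enumerate}
  \item If $S$ is a $\dcl_{\cA}$-basis of $K$, then each map $S \to K$ extends uniquely to an $\cA$-derivation.
  \item If $K \succeq \Rae$, then an $\Ran$-derivation compatible with $\exp$ is an $\Rae$-derivation.
  \end{enumerate}
\end{fact}

\section{Derivations and existential formulas} \label{forms}
Keep $\cA$, $\cB$, and $K$ as above.  Let $\Omega_{\cA}(K)$, or simply $\Omega_{\cA}$, be the $K$-vector space with generators $du$ for $u \in K$ and relations $d(g(u)) = \nabla g(u) \cdot du$, where $g$ ranges over the $\cA$-definable $C^1$ functions on open sets.  The linear maps $\Omega_{\cA} \to K$ correspond to the $\cA$-derivations.
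\begin{remark} \label{basis}
  If $S$ is a $\dcl_{\cA}$-basis of $K$, then $(db)_{b \in S}$ is a basis of $\Omega_{\cA}$.  It spans because definable functions are $C^1$ near independent tuples, and it is independent by Fact~\ref{f-fk}(1).  It follows that if $dv$ is in the span of $du_1,\ldots,du_n$, then $v \in \dcl_{\cA}(u_1,\ldots,u_n)$.  In particular, an element killed by every $\cA$-derivation is real.
\end{remark}
For a $\cB$-definable $C^1$ function $g$, put
\[ \theta_g(u) = d(g(u)) - \nabla g(u) \cdot du \in \Omega_{\cA}. \]
An $\cA$-derivation is compatible with $g$ exactly when it kills every $\theta_g(u)$.
\begin{remark} \label{chain}
  Let $G$ be an $\cA$-definable $C^1$ map.  The chain rule gives $\theta_{g \circ G}(u) = \theta_g(G(u))$.  It also shows that if $g = G(g_1,\ldots,g_r)$ on an open $\cB$-definable set, then $\theta_g(u) = \sum_i \partial_i G(g_1(u),\ldots,g_r(u))\,\theta_{g_i}(u)$ on that set.
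\end{remark}
If $\sigma = \sum_i \sigma_i(x)\,dx_i$ is an $\cA$-definable 1-form, write $\sigma[w] = \sum_i \sigma_i(w)\,dw_i \in \Omega_{\cA}$.
\begin{lemma} \label{locus}
  Let $Y \subseteq \Rr^n$ be $\cA$-definable, let $w \in Y(K)$, and let finitely many $\cA$-definable 1-forms be given, with coefficients defined on $Y$.  There is an $\cA$-definable $C^2$ submanifold $W \subseteq Y$ with $w \in W(K)$ such that
  \begin{enumerate}
  \item for every $\cA$-derivation $\delta$, the vector $\delta w$ is tangent to $W$ at $w$;
  \item the restrictions of the given forms to $W$ have constant joint rank;
  \item each given form $\sigma$ with $\sigma[w] = 0$ restricts to zero on $W$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  After permuting coordinates, $w = (b,h(b))$ with $b$ independent and $h$ definable.  Let $W$ be the graph of $h$ over an open definable set $B$ with $b \in B(K)$.  For small enough $B$, the map $h$ is $C^2$, $W \subseteq Y$, and (2) holds.  Point (1) is compatibility with $h$.  If $\sigma$ pulls back to $\sum_j s_j(t)\,dt_j$ on $B$, then $\sigma[w] = \sum_j s_j(b)\,db_j$.  When this is zero, every $s_j(b)$ is zero by Remark~\ref{basis}, and we shrink $B$ until the $s_j$ vanish on it.
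\end{proof}
\begin{proposition} \label{existential}
  Let $g$ be a $\cB$-definable $C^1$ function on an open $\cA$-definable set $U$.  Suppose that $\nabla g(u) = P(u,g(u))$, where $P$ is an $\cA$-definable $C^1$ map on an open set containing the graph of $g$.  Let $f : \Rr \to \Rr$ be a $C^1$ function which is existentially definable in $(\cA,g)$.  Then every $\cA$-derivation compatible with $g$ is compatible with $f$.
\end{proposition}
\begin{proof}
  Introducing new variables for nested terms, we can write the graph of $f$ as a finite union of projections to the $(x,y)$-plane of sets
  \[ Z = \{(x,y,v,u_1,z_1,\ldots,u_m,z_m) \in Y : z_i = g(u_i) \text{ for all } i\}. \]
  Here $v$ is a tuple of extra variables, $Y$ is $\cA$-definable, and on $Y$ we have $u_i \in U$ and $(u_i,z_i) \in \operatorname{dom} P$.  Given $c \in K$, choose such a $Z$ and a point $w \in Z(K)$ lying over $(c,f(c))$.  Apply Lemma~\ref{locus} to $w$ and the forms $\sigma_i = dz_i - P(u_i,z_i) \cdot du_i$.  The common kernel of the $\sigma_i$ on the resulting manifold $W$ is a $C^1$ subbundle $\mathcal{D}$ of the tangent bundle.

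  We claim that at each real point of $W \cap Z$, each vector $\xi \in \mathcal{D}$ satisfies $\xi_y = f'(x)\xi_x$.  Extend $\xi$ to a local $C^1$ section of $\mathcal{D}$ and follow the integral curve through the point.  Along this curve, $z_i(s)$ and $g(u_i(s))$ have the same initial value and both solve
  \[ \dot\zeta = P(u_i(s),\zeta) \cdot \dot u_i(s). \]
  They therefore agree for small $s$.  So the curve stays in $Z$, and $y(s) = f(x(s))$.  Differentiating proves the claim.

  The claim is a first-order statement about $\cB$, so it holds in $K$.  If $\delta$ is an $\cA$-derivation compatible with $g$, then $\delta w$ is tangent to $W$ and is killed by the $\sigma_i$.  Taking $\xi = \delta w$ gives $\delta f(c) = f'(c)\,\delta c$.
\end{proof}
The rest of this section transcribes an argument of Ax \cite{ax}.  For an $\cA$-derivation $D$, there is an additive map $L_D : \Omega_{\cA} \to \Omega_{\cA}$, the \emph{Lie derivative}, satisfying
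\[ L_D(c\,du) = Dc\,du + c\,d(Du) \quad \text{for all } c,u \in K. \]
To see this, use the formula as a definition for $u$ in a basis $S$.  Any other $u$ is $h(b)$ for a tuple $b$ from $S$ and a definable $h$ that is $C^2$ near $b$, and the formula for $u$ reduces to the symmetry of the second derivatives of $h$.
\begin{lemma} \label{lie}
  Let $g$ be a $\cB$-definable solution of $g' = R(x,g)$, where $R(x,y)$ is $\cA$-definable and $C^1$.  For every $\cB$-derivation $D$,
  \[ L_D\,\theta_g(x) = \partial_y R(x,g(x))\,Dx\;\theta_g(x) \quad \text{in } \Omega_{\cA}. \]
\end{lemma}
\begin{proof}
  Put $y = g(x)$ and $r = R(x,y)$, so that $Dy = r\,Dx$.  Then
  \[ L_D(dy - r\,dx) = d(r\,Dx) - Dr\,dx - r\,d(Dx) = Dx\,dr - Dr\,dx. \]
  Now substitute $dr = \partial_x R\,dx + \partial_y R\,dy$ and $Dr = (\partial_x R + r\,\partial_y R)\,Dx$.
\end{proof}
Call $\xi \in \Omega_{\cA}$ \emph{horizontal} if $L_D\xi = 0$ for every $\cB$-derivation $D$.
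\begin{lemma} \label{ax}
  A horizontal element which lies in the $K$-span of some horizontal elements lies in their $\Rr$-span.
\end{lemma}
\begin{proof}
  Write it as $\sum_j \gamma_j\xi_j$, with the $\xi_j$ chosen from the given elements and linearly independent over $K$.  Applying $L_D$ shows that $D\gamma_j = 0$ for all $\cB$-derivations $D$.  By Remark~\ref{basis}, each $\gamma_j$ is real.
\end{proof}

\section{A substitute for Schanuel} \label{schanuel}
We write $\Omega_{\an}$, $\Omega_{\cG}$, and $\Omega_{\an,\exp}$ for the spaces attached to $\Ran$, $\RG$, and $\Rae$.  The last two are quotients of the first.  In any of them, let $\Lambda$ be the set of finite sums
\[ \sum_l c_l\,\frac{dv_l}{v_l} \qquad (c_l \text{ finite},\ v_l \in K^\times). \]
Note that $dv \in v\Lambda$ for all $v$, and that $e\Lambda \subseteq e'\Lambda$ when $|e| \le |e'|$.

\subsection*{Logarithms}
\begin{lemma} \label{logs}
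  Let $K \succeq \RG$.  Let $\rho \in \Rr^r$, $m_1,\ldots,m_r \in K^\times$, and $h \in K$.  Suppose that in $\Omega_{\cG}$,
  \[ \sum_i \rho_i \frac{dm_i}{m_i} + dh \in e\Lambda \]
  for some infinitesimal $e$, possibly zero.  Then $h$ is finite.  If $\rho \ne 0$, then there is a non-zero $\kappa \in \Zz^r$ such that $m^\kappa = \prod_i m_i^{\kappa_i}$ is neither infinite nor infinitesimal.
\end{lemma}
\begin{proof}
  Write the given element as $\sum_l e_l\,dv_l/v_l$ with the $e_l$ infinitesimal.  By Lemma~\ref{locus}, the tuple $(m_i,h,e_l,v_l)_{i,l}$ lies on an $\RG$-definable manifold $W$ on which the coordinates $m_i$ and $v_l$ are non-zero and the two sides agree as 1-forms.

  Consider an $\RG$-definable curve in $W$, with parameter $s \to 0^+$, along which all $e_l$ tend to $0$.  Let $q_i \in \Qq$ be the leading exponent of $m_i(s)$.  Evaluating the forms on $s\,d/ds$ and using Fact~\ref{f-G}(1), we get $sh'(s) \to -\rho \cdot q$.  But $sh'(s)$ tends to $0$ if $h(s)$ is bounded, and to $\pm\infty$ otherwise.  So along every such curve, $h$ is bounded and $\rho \cdot q = 0$.

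  If the element $h$ were infinite, then for every real $s > 0$ there would be a real point of $W$ with all $|e_l| < s$ and $|h| > 1/s$.  Definable choice would give a curve as above with $h$ unbounded.  So $h$ is finite.

  If $\rho \ne 0$, choose a non-zero $\kappa \in \Zz^r$ orthogonal to the proper subspace $\{q \in \Qq^r : \rho \cdot q = 0\}$ of $\Qq^r$.  If $m^\kappa$ were infinite or infinitesimal, we would get in the same way a curve as above with $\kappa \cdot q \ne 0$, which is impossible.
\end{proof}
When $K \succeq \cP$, define
\[ \eta(b) = e^{-b}\,\theta_{\exp}(b) = \frac{d(e^b)}{e^b} - db \in \Omega_{\an}. \]
The map $\eta$ is additive, hence $\Qq$-linear.  It vanishes on finite elements, since $\exp$ is subanalytic on bounded intervals.  By Lemma~\ref{lie} with $\cB = \cP$, each $\eta(b)$ is horizontal, both in $\Omega_{\an}$ and in $\Omega_{\cG}$.
\begin{corollary} \label{eta}
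  Let $K \succeq \cP$.
  \begin{enumerate}
  \item If $b$ is infinite, then $\eta(b) \ne 0$.
  \item If an $\Rr$-linear combination of elements $\eta(b)$ lies in $e\Lambda$ with $e$ infinitesimal, then it is zero.
  \item The map $\Omega_{\an} \to \Omega_{\cG}$ is injective on the $K$-span of the elements $\eta(b)$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let $b_1,\ldots,b_r$ be $\Qq$-linearly independent modulo the finite elements.  Apply Lemma~\ref{logs} with $m_i = e^{b_i}$ and $h = -\sum_i \rho_i b_i$.  It shows that for non-zero $\rho \in \Rr^r$ and infinitesimal $e$, the image of $\sum_i \rho_i\eta(b_i)$ in $\Omega_{\cG}$ is not in $e\Lambda$.  By Lemma~\ref{ax}, the images of the $\eta(b_i)$ are then linearly independent over $K$.  All three statements follow, because any real (or $K$-linear) combination of elements $\eta(b)$ can be rewritten as such a combination of $\eta(b_1),\ldots,\eta(b_r)$ for suitable independent $b_i$.
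\end{proof}

\subsection*{Divergent series}
For the rest of this section, fix an equation (\ref{linear}) whose formal solution $\hat\phi$ \emph{diverges}, and let $\phi$ be its bounded solution.
\begin{definition}
  Positive infinitesimals $x,x'$ are \emph{$p$-close} if $x^{-p} - (x')^{-p}$ is finite.
\end{definition}
\begin{remark} \label{close}
  This is an equivalence relation.  If $x$ and $x'$ are $p$-close, then $(x'-x)/x^{p+1}$ is finite.  If $\tau$ is real and meromorphic at $0$ with a pole of order exactly $p$, then by Cauchy's mean value theorem, $x$ and $x'$ are $p$-close if and only if $\tau(x) - \tau(x')$ is finite.
\end{remark}
\begin{proposition} \label{independent}
  Let $K \succeq \RG$.  If $x_1,\ldots,x_m$ are positive infinitesimals, no two of them $p$-close, then $\theta_\phi(x_1),\ldots,\theta_\phi(x_m)$ are linearly independent in $\Omega_{\an}(K)$.
\end{proposition}
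\begin{proof}
  First, $\theta_\phi(x_j) \ne 0$.  Otherwise $\phi(x_j) = h(x_j)$ for a subanalytic function $h$, by Remark~\ref{basis}.  By o-minimality, $\phi$ and $h$ have the same germ at $0^+$, and then $\hat\phi$ converges by Fact~\ref{f-an}.

  Suppose there is a linear relation, and take one with as few terms as possible.  After renumbering and discarding the other points, it reads
  \[ \theta_\phi(x_1) + \sum_{j=2}^m c_j\,\theta_\phi(x_j) = 0, \qquad m \ge 2,\quad c_j \ne 0. \]
  Put $r(x) = -\alpha(x)/x^{p+1}$, and let $D$ be any $\RG$-derivation.  By Lemma~\ref{lie}, $L_D\theta_\phi(x) = r(x)\,Dx\;\theta_\phi(x)$.  Apply $L_D$ to the relation and subtract $r(x_1)\,Dx_1$ times the relation.  The first term disappears, so by minimality all other coefficients vanish as well.  In particular,
  \[ \frac{Dc_2}{c_2} + r(x_2)\,Dx_2 - r(x_1)\,Dx_1 = 0. \]
  Write $r(x) = \mu/x + \tau'(x)$, where $\mu \in \Rr$ and $\tau$ has a pole of order exactly $p$.  As $D$ was arbitrary,
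  \[ \frac{dc_2}{c_2} + \mu\frac{dx_2}{x_2} - \mu\frac{dx_1}{x_1} + d\bigl(\tau(x_2) - \tau(x_1)\bigr) = 0 \quad \text{in } \Omega_{\cG}. \]
  By Lemma~\ref{logs}, $\tau(x_2) - \tau(x_1)$ is finite.  So $x_1$ and $x_2$ are $p$-close, a contradiction.
\end{proof}
This is enough for Theorem~\ref{main2-0}.  For Theorem~\ref{main-0} we need a version that tolerates very small errors.
\begin{remark} \label{limits}
  Work in an o-minimal structure on $\Rr$.  Let $G(t,s)$ be definable and $C^1$ on $\{t \in B,\ 0 < s < s_0(t)\}$, where $B$ is open and $s_0$ is continuous and positive.  Suppose $G(t,s) \to G_0(t)$ as $s \to 0^+$ for each $t \in B$, with $G_0$ of class $C^1$.  Then $\partial_{t_j}G(t,s) \to \partial_{t_j}G_0(t)$ for all $t$ outside a nowhere dense definable set.
\end{remark}
\begin{proof}
  We may assume $G_0 = 0$.  At a point $t$ where the conclusion fails, monotonicity gives $\epsilon(t) > 0$ such that $|\partial_{t_j}G(t,s)| > \epsilon(t)$ for all $s < \epsilon(t)$.  Suppose these points form a set with interior.  Choosing $\epsilon(t)$ definably, we find a box on which it is bounded below by a positive constant.  The mean value theorem, on a segment of this box in the direction $t_j$, then prevents $G$ from tending to $0$ at both endpoints.
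\end{proof}
\begin{lemma} \label{specialize}
  Let $k \preceq K$ be elementary extensions of $\Ran$.  Suppose that
  \[ \sum_i c_i\,du_i = \sum_l e_l\,\frac{dv_l}{v_l} \quad \text{in } \Omega_{\an}(K), \]
  where $c_i \approx_k \bar c_i$, $u_i \approx_k \bar u_i$, and $e_l \approx_k 0$.  Then $\sum_i \bar c_i\,d\bar u_i = 0$ in $\Omega_{\an}(k)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{locus}, the tuple $(c,u,e,v)$ lies on a subanalytic manifold $W$ on which the $v_l$ are non-zero and the two sides agree as 1-forms.  For every positive $s \in k$, the set $W(K)$ has a point whose coordinates $(c,u,e)$ are within $s$ of $(\bar c,\bar u,0)$.  The same is then true of $W(k)$.

  By definable choice, there are an independent tuple $b$ from $k$ and a subanalytic map
  \[ w(t,s) = \bigl(c(t,s),u(t,s),e(t,s),v(t,s)\bigr) \]
  such that $w(b,s)$ is such a point for each positive $s \in k$.  Enlarging $b$, we have $\bar c = c^0(b)$ and $\bar u = u^0(b)$ for subanalytic maps $c^0,u^0$.  By Fact~\ref{f-an}, there are $q_l \in \Qq$ and subanalytic functions $v_l^0$ such that $s^{-q_l}v_l(b,s) \to v_l^0(b) \ne 0$ as $s \to 0^+$ in $k$.

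  These are definable properties of $b$, so they hold at all points $t$ of an open subanalytic set $B$ with $b \in B(k)$.  Shrink $B$ so that $u^0$ and the $v_l^0$ are $C^1$, and so that $w$ is $C^1$ on a region $\{t \in B,\ 0 < s < s_0(t)\}$.  By Remark~\ref{limits}, after shrinking $B$ once more,
  \[ \partial_{t_j}u_i(t,s) \to \partial_{t_j}u_i^0(t), \qquad \frac{\partial_{t_j}v_l(t,s)}{v_l(t,s)} \to \frac{\partial_{t_j}v_l^0(t)}{v_l^0(t)} \qquad (t \in B). \]
  Evaluate both 1-forms on the tangent vector $\partial_{t_j}w(t,s)$ and let $s \to 0^+$.  Since $e_l(t,s) \to 0$, we obtain $\sum_i c_i^0\,\partial_{t_j}u_i^0 = 0$ on $B$ for every $j$.  At $t = b$, this is the desired identity.
\end{proof}
\begin{proposition} \label{robust}
  Let $K \succeq \RG$.  Let $x_1,\ldots,x_m$ be positive infinitesimals in $[x_1/2,x_1]$, no two of them $p$-close.  Let $c_1,\ldots,c_m$ be finite with $c_1 = 1$, and suppose $|e| < x_1^N$ for all $N \in \Nn$.  Then
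  \[ \sum_j c_j\,\theta_\phi(x_j) \notin e\Lambda \quad \text{in } \Omega_{\an}(K). \]
\end{proposition}
\begin{proof}
  Apply Fact~\ref{f-tame} to $k_0 = \dcl_{\RG}(x_1)$, and let $k$ be the result.  The powers of $1/x_1$ are cofinal in $k_0$, hence in $k$, so $e \approx_k 0$.  Take $\bar c_j,\bar x_j \in k$ with $c_j \approx_k \bar c_j$ and $x_j \approx_k \bar x_j$.  Each $\bar x_j$ is a positive infinitesimal, since it lies in $[x_1/2,x_1]$.  By continuity at $\bar x_j$,
  \[ \phi(x_j) \approx_k \phi(\bar x_j), \qquad \phi'(x_j) \approx_k \phi'(\bar x_j), \qquad x_j^{-p} \approx_k \bar x_j^{-p}. \]
  In particular, no two of the $\bar x_j$ are $p$-close.  If the sum were in $e\Lambda$, Lemma~\ref{specialize} would give $\sum_j \bar c_j\,\theta_\phi(\bar x_j) = 0$ in $\Omega_{\an}(k)$.  As $\bar c_1 = 1$, this contradicts Proposition~\ref{independent} for $k$.
\end{proof}

\section{The twisted derivations} \label{twisted}
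From now on, $K$ is a proper elementary extension of $\cB = \cP$.

\subsection*{Saddle-nodes}
Let $H$ be as in Theorem~\ref{main-0}, and assume it is not analytic at $0$.  The sum $H_0$ of its asymptotic expansion is an analytic solution of (\ref{sn}).  We may replace the unknown $y$ by $\pm(y - H_0(x))$ and decrease $\epsilon$.  This changes neither linearizability nor the existentially definable sets of $\RaH$, since $H$ is subanalytic away from $0$.  So we assume that $H$ is a positive solution of
\begin{equation} \label{normal}
  x^{p+1}y' = y\,a(x,y), \qquad a(x,y) = \sum_{k \ge 0} a_k(x)y^k, \qquad a(0,0) = 1,
\end{equation}
and that $1/2 < a(x,H(x)) < 2$.  Integrating $H'/H = a/x^{p+1}$ shows that $H$ is increasing, and that both $H(x)$ and $H(x/2)/H(x)$ tend to $0$ faster than any power of $x$.

Let $X = x^{p+1}\partial_x + y\,a(x,y)\,\partial_y$ be the associated vector field.  There is a unique formal series $\hat\psi = \sum_{k \ge 1}\hat\phi_k(x)y^k$ with $\hat\phi_k \in \Rr[[x]]$ and $X\hat\psi = a_0 - a$.  Indeed, the coefficient of $y^k$ in this equation is
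\begin{equation} \label{recursion}
  x^{p+1}\hat\phi_k' + k\,a_0\,\hat\phi_k = -a_k - \sum_{0 < i < k} i\,a_{k-i}\,\hat\phi_i,
\end{equation}
which determines $\hat\phi_k$ recursively.

\textbf{Until the end of the proof of Theorem~\ref{twist1}, assume that some $\hat\phi_k$ diverges}, and let $n$ be the least such $k$.  Write $\phi_k$ for the sum of $\hat\phi_k$ when $k < n$.  For $k = n$, equation (\ref{recursion}) has the form (\ref{linear}).  Let $\phi = \phi_n$ be its bounded solution, to which Section~\ref{schanuel} applies.

We work in $\Omega_{\an}$.  If $x \in (0,\epsilon)$ is not infinitesimal, then $\theta_H(x) = 0$.  The next lemma rests on a functional equation from \cite[\S3.1]{rss}.
\begin{lemma} \label{nearby}
  If $x$ and $x'$ are $p$-close, then $\theta_H(x') \in K\,\theta_H(x)$.
\end{lemma}
\begin{proof}
  The function $z \mapsto H(x + x^{p+1}z)$ solves
  \[ \frac{dy}{dz} = \frac{y\,a(x + x^{p+1}z,\,y)}{(1+x^pz)^{p+1}}. \]
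  The right side is analytic in $(z,x,y)$ near $\Rr \times \{(0,0)\}$, and $y = 0$ is a solution for all $z$.  By analytic dependence on parameters and initial values, for each real $L > 0$ there is a function $G$, analytic near $[-L,L] \times \{(0,0)\}$, such that
  \[ H(x + x^{p+1}z) = G(z,x,H(x)) \]
  for $|z| < L$ and small $x > 0$.  Now use Remarks~\ref{close} and \ref{chain}.
\end{proof}
To make $\theta_H(x)$ horizontal, put
\[ N(x) = \exp\left(-\int_0^x \frac{H(s)\,\partial_y a(s,H(s))}{s^{p+1}}\,ds\right), \qquad \nu(x) = \frac{N(x)}{H(x)}\,\theta_H(x). \]
The integral converges because $H(s)/s^{p+1} \le 2H'(s)$, and $N$ is $\cP$-definable by Fact~\ref{f-P}.  With $R = y\,a/x^{p+1}$, we have $(N/H)' = -\partial_y R(x,H) \cdot N/H$.  By Lemma~\ref{lie}, $\nu(x)$ is horizontal.

Write $a_0(x)/x^{p+1} = \mu/x + \tau'(x)$, with $\mu \in \Rr$ and $\tau$ meromorphic at $0$.
\begin{lemma} \label{expansion}
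  Let $x$ be a positive infinitesimal and let $y = H(x)$.  Then
  \[ \nu(x) \equiv \eta(\log y) - \mu\,\eta(\log x) - y^n\,\theta_\phi(x) \pmod{y^{n+1/2}\Lambda}. \]
\end{lemma}
\begin{proof}
  We begin with real estimates.  Consider the approximate first integral
  \[ J(x,y) = \log y - \mu\log x - \tau(x) + \sum_{k=1}^n \phi_k(x)y^k, \]
  and put $M = y\,\partial_yJ = 1 + \sum_{k=1}^n k\phi_k(x)y^k$.  By (\ref{recursion}), the terms of degree at most $n$ in $y$ cancel in $XJ$, and
  \[ XJ = y^{n+1}\bigl(r_0(x,y) + \phi(x)\,r_1(x,y)\bigr) \]
  with $r_0,r_1$ analytic at the origin.  As $\phi$ is bounded, both $XJ$ and $y\,\partial_y(XJ)$ are $O(y^{n+1})$.  The commutator $[y\partial_y,X]$ equals $(y\,\partial_y a)\,y\partial_y$, so
  \[ XM + (y\,\partial_y a)\,M = y\,\partial_y(XJ). \]
  Along the graph of $H$ we have $d/dx = x^{-p-1}X$ and $x^{-p-1}H \le 2H'$.  It follows that the derivatives of $J(x,H(x))$ and of $M(x,H(x))/N(x)$ are both $O(H^nH')$.  Integrate from $0$, noting that $M$ and $N$ tend to $1$.  For some real constant $C$,
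  \begin{equation} \label{estimates}
    J(x,H(x)) = C + O(H^{n+1}), \qquad N(x) = M(x,H(x)) + O(H^{n+1}).
  \end{equation}  Now let $x$ be infinitesimal and $y = H(x)$.  Put
  \[ \omega = \frac{\theta_H(x)}{y} = \frac{dy}{y} - \frac{a(x,y)}{x^p}\,\frac{dx}{x} \in x^{-p}\Lambda, \]
  so that $\nu(x) = N\omega$.  We compute $\partial_xJ\,dx + \partial_yJ\,dy$ in two ways:
  \begin{align*}
    \partial_xJ\,dx + \partial_yJ\,dy &= M\omega + \frac{XJ}{x^p}\,\frac{dx}{x}, \\
    \partial_xJ\,dx + \partial_yJ\,dy &= d\bigl(J(x,y)\bigr) + \eta(\log y) - \mu\,\eta(\log x) - y^n\theta_\phi(x).
  \end{align*}
  The second line holds because $\log y$, $\log x$, and $\phi(x)$ are the only ingredients of $J$ which are not subanalytic.  By (\ref{estimates}), the first line is congruent to $\nu(x)$ modulo $x^{-p}y^{n+1}\Lambda$, and $d(J(x,y)) = d(J(x,y) - C)$ lies in $y^{n+1}\Lambda$.  Since $x^{-p}y^{1/2} < 1$, the lemma follows.
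\end{proof}
\begin{theorem} \label{twist1}
  Suppose some $\hat\phi_k$ diverges, and let $b \in K$ be infinite.  There is an $\Ran$-derivation $\delta : K \to K$ such that
  \begin{align*}
    \delta H(x) &= H'(x)\,\delta x \quad \text{for all } x \in K \text{ with } 0 < x < \epsilon, \\
    \delta e^b &\ne e^b\,\delta b.
  \end{align*}
\end{theorem}
\begin{proof}
  By linear algebra, it suffices to show that $\eta(b)$ is not in the span of the elements $\theta_H(x)$.  Suppose it is.  By Lemma~\ref{nearby}, this span is generated by the $\nu(x)$, with $x$ ranging over a set of representatives for $p$-closeness.  By Lemma~\ref{ax},
  \[ \eta(b) = \sum_{j=1}^m \gamma_j\,\nu(x_j) \]
  for non-zero \emph{real} numbers $\gamma_j$ and positive infinitesimals $x_1 > \cdots > x_m$, no two of them $p$-close.  Corollary~\ref{eta}(1) gives $m \ge 1$.  Put $y_j = H(x_j)$, so that $y_j \le y_1$, and put
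  \[ \xi = \sum_j \gamma_j\bigl(\eta(\log y_j) - \mu\,\eta(\log x_j)\bigr) - \eta(b). \]
  Lemma~\ref{expansion} yields
  \begin{equation} \label{key}
    \xi \equiv \sum_j \gamma_j\,y_j^n\,\theta_\phi(x_j) \pmod{y_1^{n+1/2}\Lambda}.
  \end{equation}
  Each $\theta_\phi(x_j)$ lies in $\Lambda$, because $\phi(x)$ and $x\phi'(x)$ are bounded near $0$.  So $\xi \in y_1^n\Lambda$, and Corollary~\ref{eta}(2) forces $\xi = 0$.

  Divide (\ref{key}) by $\gamma_1y_1^n$.  The coefficients $c_j = (\gamma_j/\gamma_1)(y_j/y_1)^n$ are finite, and $c_1 = 1$.  Let $e$ be the larger of $y_1^{1/2}$ and $H(x_1/2)/H(x_1)$.  Then $e$ is smaller than every power of $x_1$, and the terms with $x_j < x_1/2$ lie in $e\Lambda$.  What remains is
  \[ \sum_{x_j \ge x_1/2} c_j\,\theta_\phi(x_j) \in e\Lambda, \]
  contrary to Proposition~\ref{robust}.
\end{proof}

\subsection*{The error function}
The function $E$ is known not to be definable in $\Rae$ \cite{dmm97}.  We need the stronger fact that its derivative can be twisted at all infinite points at once.
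\begin{theorem} \label{twist2}
  Let $\lambda : K \to K$ be an additive map which vanishes on the finite elements.  There is an $\Rae$-derivation $\delta : K \to K$ such that
  \[ \delta E(u) = e^{-u^2}\delta u + \lambda(u) \quad \text{for all } u \in K. \]
\end{theorem}
\begin{proof}
  We need a linear map $\Omega_{\an,\exp} \to K$ sending $\theta_E(u)$ to $\lambda(u)$ for each $u$.  Both vanish when $u$ is finite, and both are odd in $u$.  So only positive infinite $u$ matter.

  Suppose $u,u'$ are positive and infinite, and $u^2 - (u')^2$ is finite.  Then $u - u'$ is finite, so $\lambda(u) = \lambda(u')$.  Also $z = u(u'-u)$ is finite, and
  \[ E(u') - E(u) = \frac{e^{-u^2}}{u}\int_0^z e^{-2s - s^2/u^2}\,ds. \]
  The integral is analytic in $(z,1/u)$, so the right side is $\Rae$-definable on each region $\{u > 1,\ |z| < L\}$.  By Remark~\ref{chain}, $\theta_E(u') = \theta_E(u)$ in $\Omega_{\an,\exp}$.

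  It remains to prove that $\theta_E(u_1),\ldots,\theta_E(u_m)$ are linearly independent in $\Omega_{\an,\exp}$ when the $u_j$ are positive and infinite and no two of the $x_j = 1/u_j$ are $2$-close.  Let
  \[ \phi(x) = e^{1/x^2}\int_{1/x}^\infty e^{-s^2}\,ds. \]
  This is the bounded solution of $x^3\phi' + 2\phi = x$.  The formal solution
  \[ \hat\phi = \sum_{k \ge 0} (-1)^k\,\frac{1 \cdot 3 \cdots (2k-1)}{2^{k+1}}\,x^{2k+1} \]
  diverges, so Section~\ref{schanuel} applies with $p = 2$.  From $E(u) = \sqrt{\pi}/2 - e^{-u^2}\phi(1/u)$ we get $\theta_E(u_j) = -e^{-u_j^2}\,\theta_\phi(x_j)$ in $\Omega_{\an,\exp}$.

  By Fact~\ref{f-fk}(2), $\Omega_{\an,\exp}$ is the quotient of $\Omega_{\an}$ by the span $V$ of the elements $\eta(b)$.  So a linear relation among the $\theta_E(u_j)$ gives an element $\xi = \sum_j c_j\,\theta_\phi(x_j)$ of $V$ with the $c_j$ not all zero.  Since $\phi$ is $\RG$-definable, $\xi$ maps to zero in $\Omega_{\cG}$.  By Corollary~\ref{eta}(3), $\xi$ is already zero in $\Omega_{\an}$.  This contradicts Proposition~\ref{independent}.
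\end{proof}

\section{The counterexamples} \label{counter}
If $H$ is analytic at $0$, then it is subanalytic and $\RaH$ is model complete by Fact~\ref{f-an}.  So the next result proves Theorem~\ref{main-0}.
\begin{theorem} \label{main}
  Let $H$ be as in Theorem~\ref{main-0} and not analytic at $0$.  Put the equation in the form \textup{(\ref{normal})}.  Then $\exp$ is definable in $\RaH$, and the following are equivalent:
  \begin{enumerate}
  \item $\RaH$ is model complete.
  \item The function $\exp$ is existentially definable in $\RaH$.
  \item Every series $\hat\phi_k$ in \textup{(\ref{recursion})} converges.
  \item The equation is linearizable.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Integrating $H'/H = a(x,H)/x^{p+1}$ gives
  \[ \lim_{x \to 0^+} \frac{H(x + x^{p+1}z)}{H(x)} = e^z \quad \text{for all } z \in \Rr. \]
  So $\exp$ is definable, and (1) implies (2).  If (3) fails, Theorem~\ref{twist1} gives an $\Ran$-derivation which is compatible with $H$ but not with $\exp$.  Then (2) fails, by Proposition~\ref{existential} with $P = y\,a(x,y)/x^{p+1}$.  The implications (3)$\Rightarrow$(4) and (4)$\Rightarrow$(1) are Propositions~\ref{converge} and \ref{positive} in the appendix.
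\end{proof}
\begin{corollary}
  Let $H : (0,\epsilon] \to \Rr$ be a positive solution of $x^2y' = y + xy^2$ which tends to $0$ at $0$, such as the one in Example~\ref{ex-riccati}.  Then the asymptotic expansion of $H$ is zero, and $\RaH$ is not model complete.
\end{corollary}
\begin{proof}
  The equation has the form (\ref{normal}) with $a = 1 + xy$, so $H$ decays faster than any power of $x$.  Here (\ref{recursion}) gives $x^2\hat\phi_1' + \hat\phi_1 = -x$, whose solution $\sum_{k \ge 1}(-1)^k(k-1)!\,x^k$ diverges.
\end{proof}
\begin{theorem} \label{main2}
  Let $F(u,v) = E(u) + E(v) - E(u+v)$.
  \begin{enumerate}
  \item The functions $e^{-u^2}, e^{-v^2}, e^{-(u+v)^2}, F$ form a Pfaffian chain on $\Rr^2$.
  \item The function $E$ is definable in $(\Rr,+,\cdot,F)$.
  \item The function $E$ is not existentially definable in $(\Rae,F)$.
  \end{enumerate}
  Consequently, no expansion of the real field by $F$ and a family of $\Rae$-definable functions is model complete.
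\end{theorem}
\begin{proof}
  We have $\partial_uF = e^{-u^2} - e^{-(u+v)^2}$, and symmetrically for $v$, which gives (1).  Point (2) holds because $F(u,v) \to E(u)$ as $v \to +\infty$.

  For (3), the finite elements form a proper $\Qq$-subspace of $K$, so some non-zero additive map $\lambda : K \to K$ vanishes on them.  Let $\delta$ be given by Theorem~\ref{twist2}.  Then
  \[ \delta F(u,v) = \nabla F(u,v) \cdot (\delta u,\delta v) + \lambda(u) + \lambda(v) - \lambda(u+v), \]
  so $\delta$ is compatible with $F$.  It is not compatible with $E$.  Since $\nabla F$ is $\Rae$-definable, Proposition~\ref{existential} applies with $\cA = \Rae$ and proves (3).
\end{proof}

\section{Questions for further research} \label{further}
\subsection*{All Pfaffian functions at once}
The functions which our examples fail to define existentially, $\exp$ and $E$, are themselves Pfaffian.  So the examples say nothing about van den Dries's conjecture for the expansion of the real field by all Pfaffian functions on all $\Rr^n$.  They do show that it cannot be proved by treating each chain in its own language, even over $\Rae$.  An intermediate problem is the following.
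\begin{question}
  Does every Pfaffian chain on $\Rr^n$ belong to a finite family of Pfaffian functions which generates a model complete expansion of the real field?
\end{question}

\subsection*{Polynomial bounds}
Both of our structures define the exponential function.  In the second one, however, $\exp$ is already named, and the failure comes from a cocycle.  So exponential growth may not be essential.
\begin{question}
  Is there a Pfaffian chain on $\Rr^n$ whose expansion of $\Ran$ is polynomially bounded but not model complete?
\end{question}

\appendix
\section{Appendix: Linearizable saddle-nodes are model complete} \label{app}
This appendix supplies the last two implications in Theorem~\ref{main}.  The first belongs to the classical theory of sectorial normalization \cite{hkm,mr}, and we give a direct proof of the special case we need.
\begin{proposition} \label{converge}
  If every $\hat\phi_k$ in \textup{(\ref{recursion})} converges, then \textup{(\ref{normal})} is linearizable.
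\end{proposition}
\begin{proof}
  Choose $r > 0$ such that $a$ is holomorphic near the polydisc $|x|,|y| \le r$ and satisfies $|a - 1| \le 1/10$ on it.  Fix $C$ with $|a - a_0| \le C|y|$ there.  By induction, the sum $\phi_k$ of $\hat\phi_k$ extends holomorphically to a neighborhood of $|x| \le r$, since it solves a linear equation whose only singular point there is $0$.

  Fix a complex $x_0$ with $0 < |x_0| \le r/2$.  Choose $\zeta = e^{\pm i\pi/4}$ making an angle of at most $3\pi/4$ with $x_0^{-p}$.  For $|y_0| < r$, let $(x(s),y(s))$, $s \ge 0$, be the trajectory of $-\zeta X$ starting at $(x_0,y_0)$.  Then
  \[ x(s)^{-p} = x_0^{-p} + p\zeta s, \]
  and this has modulus at least $|x_0|^{-p}/\sqrt2$.  So $|x(s)| < r$.  Since $\operatorname{Re}(\zeta a) > 1/2$ on the polydisc, the trajectory exists for all $s \ge 0$ and $|y(s)| \le |y_0|e^{-s/2}$.  Therefore
  \[ \Psi(y_0) = \zeta\int_0^\infty \bigl(a_0(x(s)) - a(x(s),y(s))\bigr)\,ds \]
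  is holomorphic on $|y_0| < r$ and bounded by $2Cr$.

  The partial sum $\psi_m = \sum_{k=1}^m \phi_k(x)y^k$ satisfies $X\psi_m = a_0 - a + O(y^{m+1})$ on the polydisc.  Integrating along the trajectory gives $\psi_m(x_0,y_0) = \Psi(y_0) + O(y_0^{m+1})$.  Thus the $\phi_k(x_0)$ are the Taylor coefficients of $\Psi$, and Cauchy's estimates give $|\phi_k(x_0)| \le 2Cr^{1-k}$.  This bound does not depend on $x_0$.  So $\hat\psi$ converges to an analytic function $\psi$ near the origin, and $z = ye^{\psi}$ satisfies $Xz = a_0(x)z$.
\end{proof}
\begin{proposition} \label{positive}
  Suppose \textup{(\ref{normal})} is linearizable, and $H$ is a positive solution which tends to $0$ at $0$.  Then $\RaH$ is model complete.
\end{proposition}
\begin{proof}
  Take $z(x,y)$ with $Xz = \alpha(x)z$ as in the definition.  Differentiating in $y$ at the origin gives $\alpha(0) = 1$.  Put $Z(x) = z(x,H(x))$ for small $x$.  By the implicit function theorem, $H(x)$ is an analytic function of $(x,Z(x))$.  As $H$ is not analytic at $0$, the solution $Z$ of $x^{p+1}Z' = \alpha Z$ is not zero, and we may assume it is positive.  Then
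  \[ \log Z(x) = \mu\log x + \tau(x) \]
  for some $\mu \in \Rr$ and some meromorphic $\tau$ asymptotic to $-x^{-p}/p$.  In particular, $H$ is definable in $\Rae$.

  For small $x$ and $x/2 \le x' \le x$, we have
  \[ \log\frac{Z(x)}{Z(x')} = \mu\log\frac{x}{x'} + \tau(x) - \tau(x'). \]
  The right side is a subanalytic function of $(x,x')$, because $x/x' \in [1,2]$.  The ratio $Z(x)/Z(x')$ is continuous and unbounded on this connected region, and equals $1$ on the diagonal, so it takes every value in $[1,\infty)$.  Hence $\log$ on $[1,\infty)$ is existentially definable in $\RaH$, and so is $\exp$.

  Now let $S$ be definable in $\RaH$.  It is definable in $\Rae$, so it is existentially definable there by Fact~\ref{f-an}.  Replacing each occurrence of $\exp$ by its existential definition shows that $S$ is existentially definable in $\RaH$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ax} J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math.} 93 (1971), 252--268.
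\bibitem{bkw} M.~Bays, J.~Kirby, and A.~J. Wilkie. A Schanuel property for exponentially transcendental powers. \emph{Bull. London Math. Soc.} 42 (2010), 917--922.
\bibitem{bianconi} R.~Bianconi. Nondefinability results for expansions of the field of real numbers by the exponential function and by the restricted sine function. \emph{J. Symbolic Logic} 62 (1997), 1173--1178.
\bibitem{vdd86} L.~van den Dries. A generalization of the Tarski--Seidenberg theorem, and some nondefinability results. \emph{Bull. Amer. Math. Soc.} 15 (1986), 189--193.
\bibitem{vddbook} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{vddl} L.~van den Dries and A.~Lewenberg. $T$-convexity and tame extensions. \emph{J. Symbolic Logic} 60 (1995), 74--102.
\bibitem{dmm} L.~van den Dries, A.~Macintyre, and D.~Marker. The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. of Math.} 140 (1994), 183--205.
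\bibitem{dmm97} L.~van den Dries, A.~Macintyre, and D.~Marker. Logarithmic-exponential power series. \emph{J. London Math. Soc.} 56 (1997), 417--434.
\bibitem{vddm} L.~van den Dries and C.~Miller. On the real exponential field with restricted analytic functions. \emph{Israel J. Math.} 85 (1994), 19--56.
\bibitem{vdds} L.~van den Dries and P.~Speissegger. The field of reals with multisummable series and the exponential function. \emph{Proc. London Math. Soc.} 81 (2000), 513--565.
\bibitem{fk} A.~Fornasiero and E.~Kaplan. Generic derivations on o-minimal structures. \emph{J. Math. Log.} 21 (2021). arXiv:1905.07298.
\bibitem{gab68} A.~Gabrielov. Projections of semianalytic sets. \emph{Funkcional. Anal. i Prilo\v{z}en.} 2 (1968), no.~4, 18--30.
\bibitem{gab96} A.~Gabrielov. Complements of subanalytic sets and existential formulas for analytic functions. \emph{Invent. Math.} 125 (1996), 1--12.
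\bibitem{hkm} M.~Hukuhara, T.~Kimura, and T.~Matuda. \emph{\'Equations diff\'erentielles ordinaires du premier ordre dans le champ complexe}. Mathematical Society of Japan, 1961.
\bibitem{johnson} W.~Johnson. Weakly o-minimal fields have the exchange property but not generic differentiability. arXiv:2606.08527, 2026.
\bibitem{hjks} G.~Jones. A non-model-complete pfaffian chain. Abstract of an ICMS talk on joint work with van Hille, Kirby, and Speissegger, 2025. \url{https://icms.ac.uk/wp-content/uploads/2025/11/Gareth-Jones.pdf}.
\bibitem{jks} G.~Jones, J.~Kirby, and T.~Servi. Local interdefinability of Weierstrass elliptic functions. \emph{J. Inst. Math. Jussieu} 15 (2016), 673--691.
\bibitem{ls} J.-M. Lion and P.~Speissegger. The theorem of the complement for nested sub-Pfaffian sets. \emph{Duke Math. J.} 155 (2010), 35--90.
\bibitem{mr} J.~Martinet and J.-P. Ramis. Probl\`emes de modules pour des \'equations diff\'erentielles non lin\'eaires du premier ordre. \emph{Publ. Math. IH\'ES} 55 (1982), 63--164.
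\bibitem{miller} C.~Miller. Expansions of the real field with power functions. \emph{Ann. Pure Appl. Logic} 68 (1994), 79--94.
\bibitem{rss} J.-P. Rolin, F.~Sanz, and R.~Sch\"afke. Quasi-analytic solutions of analytic ordinary differential equations and o-minimal structures. \emph{Proc. London Math. Soc.} 95 (2007), 413--442. Section numbers and the quotation follow arXiv:math/0505073.
\bibitem{speissegger} P.~Speissegger. The Pfaffian closure of an o-minimal structure. \emph{J. Reine Angew. Math.} 508 (1999), 189--211.
\bibitem{wilkie96} A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.} 9 (1996), 1051--1094.
\bibitem{wilkie99} A.~J. Wilkie. A theorem of the complement and some new o-minimal structures. \emph{Selecta Math.} 5 (1999), 397--421.
\end{thebibliography}

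\end{document}
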